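\documentclass{amsart}
\usepackage{amsfonts}
\usepackage{amsmath}
\usepackage{amssymb}
\theoremstyle{plain}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\theoremstyle{definition}
\newtheorem{remark}{Remark}
\numberwithin{equation}{section}
\DeclareMathOperator{\Rc}{Rc}
\DeclareMathOperator{\adj}{adj}
\DeclareMathOperator{\diag}{diag}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\dv}{div}
\DeclareMathOperator{\id}{id}
\newcommand{\M}{\mathcal{M}}
\newcommand{\E}{\mathbb{E}}

\begin{document}
\title[Stability under Cross Curvature Flow]
{An Elementary Proof of the Stability of Hyperbolic Metrics under Cross Curvature Flow}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short proof of the theorem of Knopf and Young that normalized cross
curvature flow carries every metric near a hyperbolic metric on a closed
$3$-manifold to a hyperbolic limit, exponentially fast. An algebraic identity
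exhibits the flow as Ricci flow plus a quadratic error. A single contraction
then yields a solution for all time, together with its decay and smoothing. The
argument applies equally to Ricci flow.
\end{abstract}

\maketitle

Bennett Chow and Richard Hamilton introduced the cross curvature flow
(\textsc{xcf}) in 2004 as a means of deforming negatively curved metrics on a
closed $3$-manifold \cite{CH}. They conjectured that, after normalization, it
takes every such metric to one of constant curvature, and they found monotone
integral quantities that point in this direction. Geometrization guarantees that
a hyperbolic metric exists, but does not tell us whether the flow finds it.

Short-time existence for smooth data was proved by John Buckland \cite{Buck}, and
Brett Kotschwar gave an energy proof of uniqueness \cite{Kot}. Ben Andrews,
Xuzhong Chen, Hanlong Fang, and James McCoy obtained convergence for metrics whose
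universal covers embed as convex spacelike hypersurfaces of Minkowski space
\cite{ACFM}. These and other results are surveyed by Paul Bryan, Mohammad Ivaki,
and Julian Scheuer \cite{BIS}.\footnote{The preprint \cite{Liao} announces a proof
of the full conjecture. The later survey \cite{BIS} treats the conjecture as open,
and we make no use of \cite{Liao}.}

Dan Knopf and Andrea Young proved the conjecture for initial data in a small
little-H\"older $C^{2+\rho}$ neighborhood of a hyperbolic metric
\cite[Theorem~4]{KY}. Theirs is the only earlier proof of this result that we know.
They linearize a gauge-fixed flow at an arbitrary nearby metric, show that the
resulting operators are sectorial on little-H\"older spaces, and bound the spectrum
at the hyperbolic metric by a formula of Koiso. They then invoke the local existence
and linearized stability theorems for abstract fully nonlinear equations in
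\cite{Lun}, and undo the gauge with a lemma from \cite{GIK}.

\bigskip

In this note, we keep the gauge fixing and Koiso's formula and dispense with the
rest. Two observations make this possible. First, the identity
\[
bc-1=(b+c-2)+(b-1)(c-1)
\]
shows that normalized \textsc{xcf} is normalized Ricci flow plus a term quadratic
in the deviation from constant curvature. So the cross curvature tensor never has
to be linearized. Second, the nonlinearity is a polynomial, and there is one
submultiplicative norm that records both decay and smoothing. So one contraction
on $[0,\infty)$ replaces the local theory and the stability theory at once. Our
proof of existence and convergence needs no sectorial operators, Schauder theory,
or short-time existence theorem. Its analytic inputs are the maximum principle, the
$L^2$ theory of one self-adjoint elliptic operator, and basic properties of H\"older
norms. It covers all $C^{2+\rho}$ initial data near the hyperbolic metric, and gives
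convergence of the ungauged flow in that same norm. (See Theorem~\ref{main} below.)
We also prove uniqueness for such data; this step alone quotes a parabolic existence
theorem, for the harmonic map heat flow.

The individual tools are classical. That \textsc{xcf} and Ricci flow have the same
linearization at a hyperbolic metric is already visible in \cite{KY}. The
integral-splitting argument in \S 4 is the one underlying the maximal regularity
theorems of Da Prato--Grisvard and Sinestrari \cite{DG,Sin}. Exponential weights are
the usual route to linearized stability \cite[Chapter~9]{Lun}, and fixed points in
time-weighted norms were used for geometric flows by Koch and Lamm \cite{KL}. The
uniqueness argument follows Hamilton \cite[\S 6]{Ham}.

\bigskip

In \S 1, we compare \textsc{xcf} with Ricci flow. In \S 2, we introduce our norms.
In \S 3, we fix the gauge and bound the spectrum. We solve the gauge-fixed flow for
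all time in \S 4, and return to \textsc{xcf} in \S 5. The appendix records the
corresponding result for Ricci flow.

\section{The normalized flow}

Let $\bar g$ be a metric on a closed manifold $\M^3$, with Einstein tensor
$E=\Rc-\frac12R\bar g$. At any point, take an orthonormal frame in which
$E=\diag(a,b,c)$. The coordinate planes have sectional curvatures $-a$, $-b$, $-c$,
and the Ricci and cross curvature tensors are
\[
\Rc=-\diag(b+c,\,a+c,\,a+b),\qquad X=-\diag(bc,\,ac,\,ab).
\]
Given $K<0$, the normalized flow \textsc{kxcf} of \cite{KY} is
\begin{equation}\label{kxcf}
\frac{\partial\bar g}{\partial t}=\Phi(\bar g):=-2X(\bar g)-2K^2\bar g .
\end{equation}
Metrics of constant curvature $K$ are stationary. Fix $\rho\in(0,1)$. By a
\emph{solution} of a flow, we mean a family of metrics that is continuously
differentiable in $t$ with values in $C^0$, and bounded in $C^{2+\rho}$ on compact
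time intervals.

Because $X(\lambda\bar g)=\lambda^{-1}X(\bar g)$, replacing $\bar g(t)$ by
$|K|\,\bar g(t/K^2)$ reduces \eqref{kxcf} to the case $K=-1$. We assume $K=-1$
until the statement of Theorem~\ref{main}.

\begin{lemma}\label{identity}
Let $S=E-\bar g$. Then
\[
\Phi(\bar g)=-2(\Rc+2\bar g)+2\adj S,
\]
where $\adj S=S^2-(\tr S)S+\frac12\{(\tr S)^2-|S|^2\}\bar g$, computed using $\bar g$.
\end{lemma}

\begin{proof}
In the frame above, the first diagonal entry of $\adj S$ is $(b-1)(c-1)$. So the
first entry of the asserted equation is twice $bc-1=(b+c-2)+(b-1)(c-1)$. The others
follow by symmetry.
\end{proof}

\section{Weighted H\"older norms}

From now on, $g$ is a metric of constant curvature $-1$ on $\M^3$. It defines
$\nabla$, $\Delta$, and all contractions. For real $s\geq0$, let $\|\cdot\|_s$ be the
$C^s$ norm of a tensor field, taken in a fixed finite atlas. Constants $C$ depend
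only on $(\M^3,g)$ and on the exponents and decay rates in use.

We need three standard facts \cite[Appendix~A]{Hor}, \cite[Chapter~1]{Lun}:
\begin{gather}
\|u\otimes v\|_s\leq C(\|u\|_s\|v\|_0+\|u\|_0\|v\|_s),\label{product}\\
\|u\|_{(1-\theta)s_0+\theta s_1}\leq C\|u\|_{s_0}^{1-\theta}\|u\|_{s_1}^{\theta}
\qquad(0\leq\theta\leq1),\label{convex}\\
C^{k+\rho}=(C^k,C^{k+1})_{\rho,\infty}\qquad(k=0,1,2,\dots).\label{real}
\end{gather}
The right side of \eqref{real} is the real interpolation space. By \eqref{convex},
a family that is continuous in $C^0$ and bounded in $C^s$ is continuous in $C^{s'}$
for every $s'<s$.

For $t>0$, define
\[
\|u\|_{s,t}=\|u\|_s+t^2\|u\|_{s+4},
\]
and put $\|u\|_{s,0}=\|u\|_s$. For a small symmetric $2$-tensor $h$, regarded as an
endomorphism, let $\hat h=(1+h)^{-1}-1$. Thus $(g+h)^{-1}=g^{-1}+\hat h$. By a
\emph{polynomial of order $m$}, we mean a finite linear combination of contractions
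of tensor products, each having at least $m$ factors from the list
$h,\nabla h,\nabla^2h,\hat h$, and no other factors except $g$.

\begin{lemma}\label{poly}
Let $p$ be a polynomial of order $m\geq1$. There exist $r_0,C>0$, independent of
$t\geq0$, such that
\[
\|p(h)-p(h')\|_{\rho,t}\leq Cr^{m-1}\|h-h'\|_{2+\rho,t}
\]
whenever $\|h\|_{2+\rho,t},\|h'\|_{2+\rho,t}\leq r\leq r_0$.
\end{lemma}

\begin{proof}
By \eqref{product}, $\|u\otimes v\|_{\rho,t}\leq C\|u\|_{\rho,t}\|v\|_{\rho,t}$ with
$C$ independent of $t$. For small $r_0$, the series $\hat h=\sum_{n\geq1}(-h)^n$
therefore gives $\|\hat h-\hat h'\|_{\rho,t}\leq C\|h-h'\|_{\rho,t}$. So each factor
in the list has $\|\cdot\|_{\rho,t}$ norm at most $Cr$, and changes by at most
$C\|h-h'\|_{2+\rho,t}$ when $h$ is replaced by $h'$. Replace the factors one at a time.
\end{proof}

\section{The gauge-fixed flow}

Following DeTurck \cite{DeT} and Buckland \cite{Buck}, let
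$W^k=W^k(\bar g)=\bar g^{ij}(\bar\Gamma_{ij}^k-\Gamma_{ij}^k)$, and consider the flow
\begin{equation}\label{dxcf}
\frac{\partial\bar g}{\partial t}=\Phi(\bar g)+\mathcal L_W\bar g .
\end{equation}
Write $\bar g=g+h$ and $H=g^{ij}h_{ij}$.

\begin{lemma}\label{structure}
The tensors $\Phi(\bar g)$, $W$, and $\nabla W$ are polynomials of order $1$.
Equation \eqref{dxcf} has the form
\[
\frac{\partial h}{\partial t}=Ah+Q(h),\qquad Ah=\Delta h-2Hg+2h,
\]
where $Q$ is a polynomial of order $2$.
\end{lemma}

\begin{proof}
We have
\[
\bar\Gamma_{ij}^k-\Gamma_{ij}^k
=\tfrac12\bar g^{k\ell}(\nabla_ih_{j\ell}+\nabla_jh_{i\ell}-\nabla_\ell h_{ij}),
\qquad\nabla\bar g^{-1}=-\bar g^{-1}(\nabla h)\bar g^{-1},
\]
and the curvature of $g$ is built from $g$ alone. Hence $\Rc(\bar g)+2\bar g$, $S$,
$W$, $\nabla W$, and $\mathcal L_W\bar g$ are polynomials. They vanish at $h=0$, so
they have order $1$, and $\adj S$ has order $2$.

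By Lemma~\ref{identity}, it remains to treat
$-2(\Rc(\bar g)+2\bar g)+\mathcal L_W\bar g$. Substituting $\hat h=-h-h\hat h$ writes
this as its linearization plus a polynomial of order $2$. The linearization of $W$
is $Y=\dv h-\frac12\nabla H$. That of $-2\Rc$ is $\Delta_Lh-\mathcal L_Yg$, where
$\Delta_L$ is the Lichnerowicz Laplacian, here with the sign of $\Delta=\tr\nabla^2$
\cite[Theorem~1.174]{Besse}. The Lie derivatives cancel and leave $\Delta_Lh-4h$.
In curvature $-1$, one has $\Delta_Lh=\Delta h-2Hg+6h$.
\end{proof}

\begin{remark}
In the arXiv version of \cite{KY}, the gauge term is a Lie derivative of $g$. We
differentiate $\bar g$ instead, because that is the term a pullback removes. The
operator $A$ is the same.
\end{remark}

The operator $A$ is elliptic and self-adjoint. Let $-\omega_0$ be its largest
eigenvalue. As in \cite{KY}, we bound it by Koiso's integration by parts \cite{Koi}.
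In curvature $-1$, the Ricci identity reads
$\nabla^k\nabla_ih_{kj}=\nabla_i\nabla^kh_{kj}+Hg_{ij}-3h_{ij}$. Together with
Cauchy--Schwarz, it gives
\[
\int|\nabla h|^2\,d\mu\geq\int\nabla^kh^{ij}\,\nabla_ih_{kj}\,d\mu
=\int\left(|\dv h|^2+3|h|^2-H^2\right)d\mu .
\]
Hence $\int\langle Ah,h\rangle\,d\mu\leq-\int(|h|^2+H^2)\,d\mu$, and so
$\omega_0\geq1$. Fix rates $0<\omega<\omega_1<\omega_0$.

\section{Global existence}

Define $e^{tA}$ by expansion in eigentensors of $A$.

\begin{lemma}\label{heat}
Let $0\leq s_0\leq s_1$, each an integer or an integer plus $\rho$. For all $t>0$,
\[
\|e^{tA}f\|_{s_1}\leq Ct^{-(s_1-s_0)/2}e^{-\omega_1t}\|f\|_{s_0}.
\]
\end{lemma}

\begin{proof}
First let $s_0=k$ and $s_1=\ell$ be integers. By density, we may take $f$ smooth.
Put $u=e^{tA}f$. Since the curvature of $g$ is parallel,
\[
(\partial_t-\Delta)|\nabla^ju|^2\leq-2|\nabla^{j+1}u|^2+C|\nabla^ju|^2 .
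\]
So Bernstein's function $G=\sum_{j\leq k}|\nabla^ju|^2+t|\nabla^{k+1}u|^2$ satisfies
$(\partial_t-\Delta)G\leq CG$. For $t\leq1$, the maximum principle gives
$\|u\|_k+t^{1/2}\|u\|_{k+1}\leq C\|f\|_k$. This settles $\ell=k$, and for $\ell>k$
we apply it on $\ell-k$ equal subintervals of $[0,t]$. For $t\geq1$ and a fixed
$N\geq\ell+1$, the Sobolev and $L^2$ elliptic estimates give
\[
\|u\|_\ell\leq C\|A^Nu\|_{L^2}
\leq C\sup_{\lambda\geq\omega_0}(\lambda^Ne^{-\lambda t})\,\|f\|_{L^2}
\leq Ce^{-\omega_0t}\|f\|_0,
\]
which suffices because $\omega_1<\omega_0$. In general, use \eqref{real} to
interpolate between the cases $(\lfloor s_0\rfloor,\lfloor s_1\rfloor)$ and
$(\lceil s_0\rceil,\lceil s_1\rceil)$.
\end{proof}

In particular, $e^{tA}$ is strongly continuous on $C^0$, by density of smooth
tensors. If $u$ is continuous in $C^2$ and $f$ is continuous in $C^0$, then
$\partial_tu=Au+f$ with $u(0)=u_0$ is equivalent to
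\begin{equation}\label{duhamel}
u(t)=e^{tA}u_0+\int_0^te^{(t-\tau)A}f(\tau)\,d\tau,
\end{equation}
as one sees by pairing with each eigentensor.

For $k=0,2$, let $\E_k$ be the Banach space of families of symmetric $2$-tensors,
continuous in $C^0$ for $t\geq0$, with finite norm
\[
\|u\|_{\E_k}=\sup_{t\geq0}e^{\omega t}\|u(t)\|_{k+\rho,t}.
\]
Elements of $\E_2$ are continuous in $C^2$. Both here and in \S 5, H\"older bounds
will come from the following integral, evaluated by splitting at $\tau=d^2$:
\begin{equation}\label{split}
\int_0^\infty\min\left\{\tau^{(\rho-2)/2},\,d\,\tau^{(\rho-3)/2}\right\}d\tau
=\left(\frac2\rho+\frac2{1-\rho}\right)d^\rho .
\end{equation}

\begin{lemma}\label{linear}
Let $f$ be continuous in $C^0$. For any integer $k\geq0$ and $0\leq t_0\leq t$,
\begin{equation}\label{gain}
\left\|\int_{t_0}^te^{(t-\tau)A}f(\tau)\,d\tau\right\|_{k+2+\rho}
\leq C\sup_{t_0\leq\tau\leq t}e^{-\omega(t-\tau)}\|f(\tau)\|_{k+\rho}.
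\end{equation}
The family $u$ defined by \eqref{duhamel} satisfies
$\|u\|_{\E_2}\leq C_1(\|u_0\|_{2+\rho}+\|f\|_{\E_0})$ for some constant $C_1$.
\end{lemma}

\begin{proof}
Let $m$ be the supremum in \eqref{gain}, and let $v(\tau)=e^{\tau A}f(t-\tau)$ for
$0<\tau\leq t-t_0$. By Lemma~\ref{heat},
\[
\|v(\tau)\|_{k+j}\leq Cm\,\tau^{(\rho-j)/2}e^{-(\omega_1-\omega)\tau}\qquad(j=2,3).
\]
The case $j=2$ bounds $\int v\,d\tau$ in $C^{k+2}$ by $Cm$. At two points a distance
$d$ apart, the derivatives of $v(\tau)$ of order $k+2$ differ by at most
$C\min\{\|v(\tau)\|_{k+2},\,d\|v(\tau)\|_{k+3}\}$. By \eqref{split}, this integrates
to at most $Cmd^\rho$, which proves \eqref{gain}.

Now let $B=\|u_0\|_{2+\rho}+\|f\|_{\E_0}$. Lemma~\ref{heat} and \eqref{gain} with
$k=0$ give $\|u(t)\|_{2+\rho}\leq CBe^{-\omega t}$. Next write
\[
u(t)=e^{(t/2)A}u(t/2)+\int_{t/2}^te^{(t-\tau)A}f(\tau)\,d\tau .
\]
Lemma~\ref{heat} and \eqref{gain} with $k=4$ bound each term in $C^{6+\rho}$ by
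$CBt^{-2}e^{-\omega t}$.
\end{proof}

One contraction now solves the gauge-fixed flow for all time.

\begin{theorem}\label{global}
There exist $\delta,C>0$ such that, whenever $\varepsilon:=\|g_0-g\|_{2+\rho}<\delta$,
equation \eqref{dxcf} has a solution $\bar g=g+h$ on $[0,\infty)$ with
$\bar g(0)=g_0$ and $\|h\|_{\E_2}\leq C\varepsilon$.
\end{theorem}

\begin{proof}
On the closed ball of radius $r=2C_1\varepsilon$ about $0$ in $\E_2$, define
\[
\Psi(h)(t)=e^{tA}(g_0-g)+\int_0^te^{(t-\tau)A}Q(h(\tau))\,d\tau .
\]
For small $\delta$, Lemmas~\ref{poly}, \ref{structure}, and~\ref{linear} give
$\|\Psi(0)\|_{\E_2}\leq r/2$ and
\[
\|\Psi(h)-\Psi(h')\|_{\E_2}\leq C_1\|Q(h)-Q(h')\|_{\E_0}
\leq Cr\|h-h'\|_{\E_2}\leq\tfrac12\|h-h'\|_{\E_2}.
\]
So $\Psi$ is a contraction of the ball into itself. Its fixed point is the required
solution.
\end{proof}

\section{Stability}

Let $\bar g=g+h$ be the solution just found. We decrease $\delta$ as needed. The
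field $W=W(\bar g(t))$ is continuous in $C^1$, so it generates $C^1$ diffeomorphisms
by
\begin{equation}\label{ode}
\frac{\partial\varphi_t}{\partial t}=-W\circ\varphi_t,\qquad\varphi_0=\id .
\end{equation}
To pull back $\bar g$ without losing regularity, we need $\varphi_t\in C^{3+\rho}$.
This is the purpose of the weight $t^2$ in our norms. (The loss of derivatives at
this step is discussed for Ricci flow in \cite{BGIM}.) Embed $\M^3$ in a Euclidean
space, and use the embedding to measure maps.

\begin{lemma}\label{diffeo}
For all $t\geq0$, one has $\|\varphi_t-\id\|_{3+\rho}\leq C\varepsilon$.
\end{lemma}

\begin{proof}
Lemma~\ref{poly}, applied to $W$ and $\nabla W$, gives
$\|W\|_{1+\rho}+t^2\|W\|_{5+\rho}\leq C\varepsilon e^{-\omega t}$. Using a tubular
neighborhood and a cutoff, extend $-W$ to a field $V$ on Euclidean space with the
same bounds, and let $\varphi_t$ denote its flow. By \eqref{convex},
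$\|V\|_j\leq C\varepsilon t^{(\rho+1-j)/2}e^{-\omega t}$ for $j=3,4$. So by
\eqref{split},
\begin{equation}\label{integrable}
\int_0^\infty\|V\|_3\,dt\leq C\varepsilon,\qquad
\int_0^\infty\min\{\|V\|_3,\,d\|V\|_4\}\,dt\leq C\varepsilon d^\rho .
\end{equation}
It is enough to prove the estimate, uniformly in $t_0>0$, for the flow started at
time $t_0$. Indeed, these flows are $C^4$ in space and converge uniformly to
$\varphi_t$ as $t_0\to0$. Their derivatives satisfy
\begin{align*}
\partial_tD\varphi&=DV\,D\varphi,\\
\partial_tD^2\varphi&=DV\,D^2\varphi+D^2V*D\varphi*D\varphi,\\
\partial_tD^3\varphi&=DV\,D^3\varphi+D^2V*D^2\varphi*D\varphi
+D^3V*D\varphi*D\varphi*D\varphi,
\end{align*}
where $*$ denotes a sum of contractions and derivatives of $V$ are evaluated at
$\varphi$. Gronwall's inequality and \eqref{integrable} bound $\varphi-\id$,
$D\varphi-I$, $D^2\varphi$, and $D^3\varphi$ in turn by $C\varepsilon$. If
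$|x-y|=d\leq1$, then $\eta=D^3\varphi(x)-D^3\varphi(y)$ therefore satisfies
\[
|\partial_t\eta|\leq C\|V\|_1|\eta|+Cd\|V\|_3+C\min\{\|V\|_3,\,d\|V\|_4\}.
\]
A last use of Gronwall's inequality and \eqref{integrable} gives
$|\eta|\leq C\varepsilon d^\rho$.
\end{proof}

\begin{lemma}\label{converge}
The metrics $\tilde g(t)=\varphi_t^*\bar g(t)$ solve \eqref{kxcf} with
$\tilde g(0)=g_0$. There is a $C^{3+\rho}$ diffeomorphism $\varphi_\infty$ such that
$\|\tilde g(t)-\varphi_\infty^*g\|_{2+\rho}\leq C\varepsilon e^{-\omega t}$ for all
$t\geq0$.
\end{lemma}

\begin{proof}
By Lemma~\ref{diffeo}, the pullbacks $\varphi_t^*$ are uniformly bounded on
$C^{2+\rho}$, and
\begin{equation}\label{close}
\|\tilde g(t)-g\|_{2+\rho}
\leq\|\varphi_t^*g-g\|_{2+\rho}+\|\varphi_t^*h\|_{2+\rho}\leq C\varepsilon .
\end{equation}
Since curvature is natural under $C^3$ diffeomorphisms,
\begin{equation}\label{pullback}
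\partial_t\tilde g-\Phi(\tilde g)
=\varphi_t^*\left(\partial_t\bar g-\mathcal L_W\bar g-\Phi(\bar g)\right),
\end{equation}
and the right side vanishes by \eqref{dxcf}.

By \eqref{integrable}, the maps $\varphi_t$ converge uniformly as $t\to\infty$, and
hence in $C^3$ by \eqref{convex}. The limit $\varphi_\infty$ satisfies the bound of
Lemma~\ref{diffeo}, so it is a diffeomorphism for small $\delta$. Thus
$\tilde g(t)\to\varphi_\infty^*g$ uniformly. For $t\geq1$, Lemma~\ref{poly} gives
\[
\|\partial_t\tilde g\|_{2+\rho}=\|\varphi_t^*\Phi(\bar g)\|_{2+\rho}
\leq C\|\Phi(\bar g)\|_{\rho,t}\leq C\varepsilon e^{-\omega t}.
\]
Integrating from $t$ to $\infty$ proves the estimate for $t\geq1$. For $t\leq1$, it
follows from \eqref{close}.
\end{proof}

For uniqueness, we use the short-time existence of harmonic map heat flow in the
following standard form. Suppose that the components and Christoffel symbols of
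metrics $\gamma(t)$ lie in the parabolic H\"older class $C^{1+\rho,(1+\rho)/2}$.
Then from any $C^{3+\rho}$ initial map, the equation
$\partial_t\psi=\Delta_{\gamma(t),g}\psi$ has a short-time solution of class
$C^{3+\rho,(3+\rho)/2}$. (After the target is embedded as in \cite{ES}, this is a
semilinear system with scalar principal part, solved by iteration from the linear
theory in \cite[Chapter~IV, Theorem~5.1]{LSU}.)

\begin{lemma}\label{unique}
Any solution $\gamma$ of \eqref{kxcf} on an interval $[0,T]$ with $\gamma(0)=g_0$
coincides there with $\tilde g$.
\end{lemma}

\begin{proof}
Let $[0,t_0]$ be the largest interval on which they agree, and suppose $t_0<T$.
Since $\gamma$ is bounded in $C^{2+\rho}$ and $\partial_t\gamma=\Phi(\gamma)$ is
bounded in $C^\rho$, \eqref{convex} shows that $\gamma$ is H\"older continuous in
time with exponent $(2+\rho-j)/2$ in $C^j$, for $j=1,2$. So we may solve the harmonic
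map heat flow with $\psi_{t_0}=\varphi_{t_0}$. On a short interval $J=[t_0,t_1]$, the
maps $\psi_t$ are diffeomorphisms. Define $h'$ by $\gamma=\psi_t^*(g+h')$. Then $h'$
is $C^1$ on $\M^3\times J$ and bounded in $C^{2+\rho}$, with $h'(t_0)=h(t_0)$.

The identity map from $(\M^3,g+h')$ to $(\M^3,g)$ has tension field $-W(g+h')$, so
$\partial_t\psi_t=-W(g+h')\circ\psi_t$. The computation \eqref{pullback} now shows
that $g+h'$ solves \eqref{dxcf}. Hence
\[
h(t)-h'(t)=\int_{t_0}^te^{(t-\tau)A}\{Q(h(\tau))-Q(h'(\tau))\}\,d\tau .
\]
Let $\sigma=\rho/2$. Both $h$ and $h'$ are continuous in $C^{2+\sigma}$, so after
shortening $J$, both have $C^{2+\sigma}$ norm at most $C\delta$, with $C$ independent
of $\gamma$ and $t_0$. Apply \eqref{gain} and the unweighted case of
Lemma~\ref{poly}, with $\sigma$ in place of $\rho$, to get
\[
\sup_J\|h-h'\|_{2+\sigma}\leq C\delta\sup_J\|h-h'\|_{2+\sigma}.
\]
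For small $\delta$, this forces $h'=h$ on $J$. Then $\psi$ and $\varphi$ solve the
same Lipschitz \textsc{ode} and agree at $t_0$. So $\gamma=\tilde g$ on $J$, contrary
to the choice of $t_0$.
\end{proof}

Combining Lemmas~\ref{converge} and~\ref{unique} and undoing the rescaling of \S 1,
we arrive at the main result. Here $\omega_0\geq1$ is the number defined in \S 3 for
the metric $|K|g$.

\begin{theorem}\label{main}
Let $g$ be a metric of constant sectional curvature $K<0$ on a closed manifold
$\M^3$. Let $0<\rho<1$ and $0<\omega<\omega_0$. There exist $\delta,C>0$ with the
following property. Every $C^{2+\rho}$ metric $g_0$ with
$\|g_0-g\|_{2+\rho}<\delta$ is the initial value of a unique solution $\tilde g(t)$
of \eqref{kxcf}. This solution is defined for all $t\geq0$, and
\[
\|\tilde g(t)-g_\infty\|_{2+\rho}\leq Ce^{-\omega K^2t}\|g_0-g\|_{2+\rho},
\]
where $g_\infty=\varphi_\infty^*g$ is a metric of constant curvature $K$.
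\end{theorem}

\begin{remark}
The little-H\"older space is a subspace of $C^{2+\rho}$ with the same norm, so
Theorem~\ref{main} contains \cite[Theorem~4]{KY}. By \eqref{close}, the solution
stays near $g$ in $C^2$, and so keeps negative sectional curvature for all time.
\end{remark}

\appendix
\section{Stability of hyperbolic metrics under Ricci flow}

Consider the normalized Ricci flow
\begin{equation}\label{ricci}
\frac{\partial\bar g}{\partial t}=-2\Rc(\bar g)+4K\bar g .
\end{equation}
Replacing $\bar g(t)$ by $|K|\,\bar g(t/|K|)$ reduces it to the case $K=-1$. Its
right side is then the expression in Lemma~\ref{identity} without the term
$2\adj S$. Lemma~\ref{structure} therefore holds with the same operator $A$, and
\S\S 4--5 apply word for word. This recovers the result in the appendix of \cite{KY}.
(Rugang Ye earlier proved convergence under pinching hypotheses that do not
presuppose a hyperbolic metric \cite{Ye}.)

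\begin{theorem}
Theorem~\ref{main} holds with \eqref{ricci} in place of \eqref{kxcf} and
$e^{-\omega|K|t}$ in place of $e^{-\omega K^2t}$.
\end{theorem}

\end{document}
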